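\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Quantum Curves Modulo Primes and at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
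We study the arithmetic of topological recursion on a rational spectral curve. Modulo any power of a prime $p$ of good reduction, the genus expansion of every correlation differential is an algebraic function. If $y\,dx$ is exact it is rational in $\hbar$, so that over a number field the differentials are eventually periodic in the genus. Modulo $p$, the wave function with an arbitrary base point is annihilated by $Q(\hat x^p,\hat y^p)$, where $Q=0$ is the Frobenius twist of the spectral curve with each residue $\nu$ of $y\,dx$ replaced by $\nu^p-\hbar^{p-1}\nu$. For rational curves in $(\mathbb{C}^*)^2$, the $n$-point differentials with $n\geq2$ converge $p$-adically when $e^\hbar$ is a root of unity of $p$-power order, and their sums are algebraic functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The topological recursion (TR) of Chekhov, Eynard and Orantin \cite{EO} attaches to a spectral curve a family of differentials $\omega_{g,n}$. Already for rational curves these differentials count maps, encode intersection numbers and solve Painlev\'e equations. They also assemble into a wave function, which is annihilated by a quantization of the curve.

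Hock and Shadrin \cite{HS} obtain this operator in closed form, for any base point, when the $x$-$y$ and symplectic dualities carry the curve to one whose recursion is trivial. Bouchard and Eynard \cite{BE-WKB} obtain it for a class of curves whose Newton polygons have no interior points. For a general rational curve no closed form is available. For the nodal cubic, the quantum curve already contains the divergent formal solution of the first Painlev\'e equation \cite{IS}. One may therefore ask what survives of the finite algebraic description in general, and what distinguishes the quantization that TR selects, cf.~\cite{BBKN}.

We answer both questions after reduction modulo a prime. The operators $\hat x^p$ and $\hat y^p$ are then central, and we show that their joint spectrum is again a rational spectral curve. For a rational spectral curve over a number field and all but finitely many primes $p$, we obtain the following results.

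\begin{itemize}
\item Modulo $p$, the wave function satisfies an explicit equation $Q(\hat x^p,\hat y^p)\Psi=0$. It has no ordering ambiguity and does not depend on the base point. The only quantum correction to the curve is the replacement $\nu\mapsto\nu^p-\hbar^{p-1}\nu$ of the residues of $y\,dx$ (Theorem~\ref{thm:curvature}).
\item Modulo every power of $p$, the series $\sum_g\hbar^{2g}\omega_{g,n}$ is an algebraic function of $\hbar,z_1,\dots,z_n$ (Theorem~\ref{thm:algebraic}). Its expansion coefficients are computed by a finite automaton, in all genera at once (Corollary~\ref{cor:automatic}).
\item If $y\,dx$ is exact, this function is rational in $\hbar$, and $\omega_{g,n}$ is eventually periodic in $g$ modulo every power of $p$ (Theorem~\ref{thm:exact}).
\item If $e^x$ and $e^y$ are rational and $n\geq2$, the genus expansion is $p$-integral as a series in $q-1$, where $q=e^\hbar$. At roots of unity of $p$-power order it converges to an algebraic function defined over a number field (Theorem~\ref{thm:roots}).
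\end{itemize}

For example, the coefficients $1,49,9800,4412401,\dots$ of the formal solution of Painlev\'e~I are eventually periodic modulo every integer prime to $30$. We do not treat curves of positive genus, Log-TR-vital singularities, or the general key points of Gen-TR.

The idea of recovering a classical Lagrangian from a differential equation through its $p$-curvature \cite{Katz} is due to Tsuchimoto, Belov-Kanel and Kontsevich, see \cite{Kontsevich}. Dodd \cite{Dodd} used it to quantize smooth Lagrangians with vanishing first homology. The substitution $\nu\mapsto\nu^p-\nu$ is familiar in that theory, see for instance \cite{EV}. Periodicity modulo prime powers was proved for certain series solving Riccati equations by Krattenthaler and M\"uller \cite{KM}. The behaviour at roots of unity found here is of the kind exhibited by the Habiro ring of a number field \cite{GSWZ}, although we do not prove membership in that ring. We know of no earlier results of this type for general spectral curves.

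In characteristic zero we rely on the $x$-$y$ duality and KP integrability theorems of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS-KP,ABDKS-rational,ABDKS-Gen}. Our lattices are local versions of the subspaces of Kac and Schwarz \cite{KS}. The trace formulas are those of Berg\`ere and Eynard \cite{BerEyn}, and Lax matrices for TR over $\mathbb{C}$ were constructed in \cite{EGMO}.

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes the setting and states the results that we quote. In Section~\ref{sec:ring} we describe the quantum curve in a form that makes sense over a ring. Section~\ref{sec:modp} contains the theorems on reduction modulo prime powers, and Section~\ref{sec:roots} their counterpart at roots of unity. Examples are collected in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

\subsection{Spectral curves and their reduction}

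We consider spectral curves
\[
\Big(\PP^1,\ x,\ y,\ B=\frac{dz_1\,dz_2}{(z_1-z_2)^2}\Big).
\]
Until Section~\ref{sec:roots}, the functions $x,y$ are rational and $z=\infty$ is a pole of $x$. The zeros of $dx$ are called ramification points and denoted by $b$. We assume that there is at least one, and that at each of them $y$ is regular and $dy\neq0$.

The differentials $\omega_{g,n}$ are computed by residues at these points, with the conventions of \cite{HS}. This is CEO-TR if the zeros are simple and the recursion of Bouchard and Eynard otherwise. Both are special cases of Gen-TR \cite{ABDKS-Gen}. We put
\[
W_n\,dz_1\cdots dz_n=\sum_{g\geq0,\ (g,n)\neq(0,1)}\hbar^{2g-2+n}\omega_{g,n}.
\]

Let $\fo$ be a discrete valuation ring with maximal ideal $\fm$, fraction field $F$ of characteristic $0$, and residue field $k$ of odd characteristic $p$. The field $k$ is otherwise arbitrary, so curves with free parameters are allowed. For $\Lambda=\fo$ or $\Lambda=\fo/\fm^N$, we write $\Lambda(z_1,\dots,z_n)$ for the ring of quotients of polynomials whose denominators are nonzero modulo $\fm$. At a ramification point $b$ we use the coordinates
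\[
\zeta=z-b,\qquad t=x-x(b).
\]

\begin{definition}\label{def:good}
A spectral curve over $F$ has \emph{good reduction} if the following conditions hold.
\begin{enumerate}
\item We have $y\in\fo(z)$ and $x=x_1/x_2$, where $x_1,x_2\in\fo[z]$ are coprime modulo $\fm$, and $x_1$ has degree $d>\deg x_2$ and unit leading coefficient. The poles of $x$ and $y$ are defined over $F$.
\item The ramification points lie in $\fo$ and are distinct modulo $\fm$. At each of them $x,y\in\fo[[\zeta]]$, the number $y'(b)$ is a unit, and $t$ is a unit multiple of $\zeta^r$ with $p\nmid r$.
\end{enumerate}
The curve is \emph{exact} if in addition $\int_b^z y\,dx\in\fo[[\zeta]]$ for every $b$.
\end{definition}

After a finite extension, a curve over a number field has good reduction at all but finitely many primes. If $y\,dx$ has no residues, it is exact at all but finitely many primes. Good reduction is assumed from now on.

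\subsection{Kernel, wave function and \texorpdfstring{$x$-$y$}{x-y} duality}

The kernel and the wave function with base point $w$ are
\begin{align}
K(z,w)&=\frac1{z-w}\exp\bigg(\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_w^z\!\cdots\!\int_w^z\omega_{g,n}\bigg),\label{eq:K}\\
\Psi(z,w)&=\frac{e^{\frac1\hbar\int_w^z y\,dx}}{\sqrt{x'(z)x'(w)}}\,K(z,w).\label{eq:Psi}
\end{align}
The wave function of \cite{HS} is $(x(z)-x(w))\Psi$. The operators $\hat x=x$ and $\hat y=\hbar\,\partial_x$ act in the variable $z$. Since the stable $\omega_{g,n}$ have no residues, the coefficients of $K$ are rational functions. By definition, $W_1$ is the value of $K-\frac1{z-w}$ on the diagonal.

Consider the formal Gaussian integral at $\chi=z$,
\begin{equation}\label{eq:Fourier}
(\cF h)(z)=\sqrt{\frac{x'(z)}{2\pi\hbar}}\int h(\chi)\sqrt{y'(\chi)}\,e^{\Phi/\hbar}d\chi,
\qquad \Phi=\int_z^\chi\big(x(z)-x\big)\,dy.
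\end{equation}
The operator $\cF$ is a power series in $\hbar$ with constant term $1$. Its coefficients are differential operators with rational coefficients.

\begin{theorem}[\cite{ABDKS-KP,ABDKS-rational,ABDKS-Gen}]\label{thm:known}
The following statements hold, also when only $dx$ and $dy$ are assumed to be rational.
\begin{enumerate}
\item[(a)] For $n\geq2$,
\begin{equation}\label{eq:det}
W_n=(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^nK(z_i,z_{\sigma(i)}).
\end{equation}
\item[(b)] For generic $w$ we have $K(\cdot,w)=\cF h$, where the coefficients of $h$ are regular at every ramification point.
\end{enumerate}
\end{theorem}

Part (b) is the duality for kernels, in the form recalled in \cite[Section~2.4]{HS}. The dual differentials are regular at the zeros of $dx$. The kernel $K$ is obtained from the dual kernel by one Gaussian integral in each variable, and the integral in $z$ is \eqref{eq:Fourier}. All these statements are algebraic, so they hold over $F$.

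\subsection{Algebraic series}

For a local ring $A_0$, let $A_0\langle T\rangle$ be the henselization of $A_0[T]$ at the origin of the closed fibre, and likewise for several variables. A series in $\fo(z_1,\dots,z_n)[[\hbar]]$ is \emph{algebraic modulo $\fm^N$} if its reduction lies in $\Lambda(z_1,\dots,z_n)\langle\hbar\rangle$, where $\Lambda=\fo/\fm^N$. For $N=1$ this is algebraicity in the usual sense. Since henselization commutes with quotients, such a series is congruent modulo $\fm^N$ to a series that is algebraic over $F(z_1,\dots,z_n,\hbar)$.

We use the following case of the nested Artin approximation theorem.

\begin{theorem}[\cite{Popescu}, see also \cite{Rond}]\label{thm:nested}
Let $A_0$ be an excellent henselian local ring with completion $A$. Suppose that a finite system of polynomial equations over $A_0\langle T\rangle$ has a solution in which some unknowns lie in $A$ and the others in $A[[T]]$. Then it has a solution in which the former lie in $A_0$ and the latter in $A_0\langle T\rangle$.
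\end{theorem}

\section{Quantum curve and wave function over a ring}\label{sec:ring}

Neither $K$ nor $\cF$ is integral in general, because exponentials and primitives produce denominators. We show that a gauge transformation removes these denominators.

\subsection{Quantizations}

Let $\Lambda$ be an $\fo$-algebra and let $U\subset\PP^1_\Lambda$ be the complement of the ramification points. We identify a function $h$ with the half-differential $h\sqrt{dz}$. The half-differentials regular on $U$ and the functions regular on $U$ form the spaces
\[
\cH=\bigoplus_b(z-b)^{-1}\Lambda[(z-b)^{-1}],\qquad \cO=\Lambda\oplus\cH.
\]
For a series $\theta$ in $\hbar$ put
\[
\nabla_\theta=y+\frac\hbar{x'}\Big(\partial_z-\frac{x''}{2x'}+\theta\Big).
\]
Thus $\nabla_0$ is $\hat y$ conjugated by the prefactor in \eqref{eq:Psi}.

\begin{definition}\label{def:quantization}
A \emph{quantization} over $\Lambda$ consists of
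\begin{itemize}
\item a series $\theta\in\cH[[\hbar]]$ such that $\theta\,dz$ is regular at infinity;
\item for each $b$, a $\Lambda[[t,\hbar]]$-submodule $V_b\subset\Lambda((\zeta))[[\hbar]]$ that is stable under $\nabla_\theta$ and has a basis $v_0,\dots,v_{r-1}$ with $v_j\equiv\zeta^j \bmod\hbar$.
\end{itemize}
A \emph{gauge transformation} $g\in1+\hbar\,\cO[[\hbar]]$ acts by $(\theta,V_b)\mapsto(\theta-g'/g,\,gV_b)$.
\end{definition}

Partial fractions and induction on the order in $\hbar$ give the following property.
\begin{equation}\label{eq:PF}
\begin{gathered}
\text{For any $h_b\in\Lambda((\zeta))[[\hbar]]$ there is a unique $\kappa\in\cH[[\hbar]]$}\\
\text{such that $h_b+\kappa\in V_b$ for all $b$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:unique}
Over every $\fo$-algebra a quantization exists and is unique up to gauge transformation.
\end{proposition}

\begin{proof}
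Applying \eqref{eq:PF} to $h_b=1$ gives a gauge transformation after which $1\in V_b$ for all $b$. We show that exactly one quantization has this property. Write $\nabla=\nabla_\theta$.

Since $y-y(b)$ is a local coordinate, $1,y,\dots,y^{r-1}$ is a basis of $\Lambda[[\zeta]]$ over $\Lambda[[t]]$. Hence $V_b$ must be spanned by the series $\nabla^j1\equiv y^j$ with $j<r$. Write
\[
\nabla^r1+\sum_{j<r}a_j\nabla^j1=0,\qquad a_j\in\Lambda((t))[[\hbar]].
\]
The span is stable under $\nabla$ if and only if all $a_j$ are regular at $t=0$. Modulo $\hbar$ they are the coefficients of the Weierstrass polynomial $\Pi(t,y)$ of the local branch. On the curve, $\partial_y\Pi$ is a unit multiple of $x'$.

Adding $\hbar^{m-1}\delta$ to $\theta$ changes $\nabla^j1$ by $\hbar^mjy^{j-1}\delta/x'$ modulo $\hbar^{m+1}$. It therefore changes $\sum_ja_jy^j$ by $-\hbar^m(\partial_y\Pi/x')\,\delta$, which is a unit times $\hbar^m\delta$. So regularity of the $a_j$ at order $\hbar^m$ prescribes exactly the principal part at $b$ of the coefficient of $\hbar^{m-1}$ in $\theta$, in terms of the lower coefficients. This determines a unique $\theta\in\cH[[\hbar]]$.

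It remains to show that $\theta\,dz$ has no residues, and it suffices to do so for $\Lambda=\fo$. Let $G\equiv1$ be the matrix of a basis $(v_j)$ of $V_b$ in the basis $(\zeta^j)$ over $\fo((t))[[\hbar]]$. The operator $\frac t{x'}(\partial_z-\frac{x''}{2x'})$ sends $\zeta^j$ to $\frac1r(j-\frac{r-1}2)\zeta^j$ plus higher terms, and these $r$ numbers add up to zero. Comparing the traces of the matrices of $\nabla$ in the two bases gives
\begin{equation}\label{eq:trace}
\partial_t\log\det G+\operatorname{Tr}(\theta/x')\in\fo[[t,\hbar]],
\end{equation}
where $\operatorname{Tr}$ is the trace from $\fo((\zeta))$ to $\fo((t))$. Over $F$ the first term is a derivative. Taking the residue in $t$ shows that $\theta\,dz$ has no residue at $b$.
\end{proof}

Apply \eqref{eq:PF} to $h_b=\frac1{z-w}$ over the ring $\Lambda[w,\prod_b(w-b)^{-1}]$. We call
\[
\widetilde K(z,w)=\frac1{z-w}+\kappa(z,w)
\]
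the \emph{kernel} of the quantization. Its \emph{correlators} are $\theta(z)+\kappa(z,z)$ for $n=1$, and the right-hand side of \eqref{eq:det} with $\widetilde K$ in place of $K$ for $n\geq2$. A gauge transformation multiplies $\widetilde K$ by $g(z)/g(w)$, so it does not change the correlators.

\subsection{Comparison with topological recursion}

\begin{lemma}\label{lem:Fourier}
Let $\Lambda=F$, or let $\Lambda=\fo$ and the curve be exact. Then $\theta=0$ and $V_b=\cF(\Lambda[[\zeta,\hbar]])$ define a quantization, and its kernel is $K$. In the exact case the coefficient of $\hbar^j$ in $\cF h$ lies in $(2j-1)!!\,\fo((\zeta))$ for every $h\in\fo[[\zeta]]$.
\end{lemma}

\begin{proof}
Suppose first that the curve is exact, and let $S=\int y\,dx$. Then
\[
\Phi=(x(z)-x(\chi))\,y(\chi)+S(\chi)-S(z)
\]
is a power series in $\chi-z$ over $\fo[[\zeta]]$. It begins with $-\frac12x'y'(\chi-z)^2$, and $x'y'$ is invertible in $\fo((\zeta))$. Since $p\neq2$, there is a substitution $\chi=z+s+O(s^2)$ over $\fo((\zeta))$ with $\Phi=-\frac12x'y's^2$. Hence
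\[
\cF h=\sum_{j\geq0}(2j-1)!!\Big(\frac\hbar{x'y'}\Big)^j[s^{2j}]\bigg(h(\chi)\sqrt{\frac{y'(\chi)}{y'(z)}}\,\frac{d\chi}{ds}\bigg),
\]
which proves the last claim.

In both cases, differentiation under the integral and integration by parts give
\[
\nabla_0\,\cF h=\cF(yh),\qquad x\,\cF h=\cF\Big(xh-\frac\hbar{y'}\Big(\partial_z-\frac{y''}{2y'}\Big)h\Big).
\]
The operators inside $\cF$ preserve $\Lambda[[\zeta,\hbar]]$. So $V_b$ is stable under $\nabla_0$ and $t$, and the series $\cF\zeta^j$ with $j<r$ form a basis. Finally, $K-\frac1{z-w}$ lies in $\cH[[\hbar]]$ as a function of $z$ by \eqref{eq:K}, and $K(\cdot,w)\in V_b$ by Theorem~\ref{thm:known}(b). By \eqref{eq:PF}, $K$ is the kernel.
\end{proof}

\begin{corollary}\label{cor:integral}
The series $W_n$ lie in $\fo(z_1,\dots,z_n)[[\hbar]]$, and their reductions are the correlators of every quantization over $\fo/\fm^N$. For every quantization over $\fo$ and all $j\geq0$,
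\begin{equation}\label{eq:ratio}
\Psi^{-1}\hat y^j\Psi=\widetilde K^{-1}\nabla_\theta^j\widetilde K\in\fo(z,w)[[\hbar]].
\end{equation}
\end{corollary}

\begin{proof}
Take a quantization over $\fo$. By Proposition~\ref{prop:unique} it is gauge equivalent over $F$ to that of Lemma~\ref{lem:Fourier}, and over $\fo/\fm^N$ to any given one. The correlators and the middle term of \eqref{eq:ratio} are gauge invariant. Now apply Theorem~\ref{thm:known}(a).
\end{proof}

In view of \eqref{eq:ratio}, for a polynomial $R$ in $\hat x,\hat y$ we write $R\Psi\equiv0$ if $\Psi^{-1}R\Psi$ vanishes modulo $\fm$.

\section{Reduction modulo prime powers}\label{sec:modp}

In this section $\Lambda=\fo/\fm^N$ and $P=p^N$, so that $P=0$ in $\Lambda$. We fix a quantization over $\Lambda$ and write $\nabla=\nabla_\theta$.

\subsection{A function commuting with the quantum curve}

In characteristic zero, the only functions commuting with $\nabla$ are the constants. Over $\Lambda$ there is a commuting function that separates the points of the curve.

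\begin{lemma}\label{lem:f}
There is $f\in z^P+\hbar\,\cH[[\hbar]]$ with $f'=0$ and $fV_b\subset V_b$ for all $b$.
\end{lemma}

\begin{proof}
Let $\mathcal Z_b$ be the ring of those $h\in\Lambda((\zeta))[[\hbar]]$ for which $h'=0$ and $hV_b\subset V_b$. We first show that every $h\in\Lambda[[\zeta]]$ with $h'=0$ is the reduction modulo $\hbar$ of an element of $\mathcal Z_b$.

Write $h=\sum_jh_j(y-y(b))^j$. The condition $h'=0$ means that $jh_j=0$ for all $j$. Put $\Delta=\nabla-y(b)$. For any $v$,
\[
\Delta^jv=\sum_{i=0}^j j(j-1)\cdots(j-i+1)\,\hbar^i\,\frac{\partial_x^iv}{i!}\ \Delta^{j-i}1.
\]
The operators $\partial_x^i/i!$ are defined over $\fo$, because $x'$ is invertible in $\fo((\zeta))$. Each term with $i\geq1$ is divisible by $j$, so $h_j\Delta^j$ is multiplication by the function $h_j\Delta^j1$. This operator preserves $V_b$ and commutes with $\nabla$, so the function lies in $\mathcal Z_b$. The sum $\sum_jh_j\Delta^j1$ converges $\zeta$-adically at each order in $\hbar$, and it is the required lift.

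Now start with $f=z^P$ and lifts $f_b\in\mathcal Z_b$ of $z^P$. Suppose that $f'=0$ and that $f-f_b\equiv\hbar^me_b$ modulo $\hbar^{m+1}$, with $e_b\in\Lambda((\zeta))$. Then $e_b'=0$, so the principal part $e_b^-$ also has zero derivative. Replace $f$ by $f-\hbar^m\sum_be_b^-$. The new discrepancy at order $\hbar^m$ is regular at each $b$ and has zero derivative, so it can be absorbed into $f_b$. In the limit, $f=f_b$ for all $b$.
\end{proof}

\subsection{The quantum curve modulo \texorpdfstring{$p$}{p}}

Here $N=1$, and $x,y$ denote the reduced functions. For a rational function or a Laurent series $h$ over $k$, let $h^{(p)}$ be obtained by raising its coefficients to the power $p$. At each pole $a$ of $x$ or $y$ we expand in a local coordinate $\zeta$, and we let $\nu_a$ be the residue of $y\,dx$.

\begin{theorem}\label{thm:curvature}
Suppose that the poles of $y\,dx$ have order at most $p$. There is a pair $(\sX,\sY)$ of rational functions over $k[[\hbar]]$, congruent to $(x^{(p)},y^{(p)})$ modulo $\hbar$, with the following property. Near each pole $a$ there is a formal coordinate $\xi$, deforming $\zeta^{(p)}$, in which
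\begin{equation}\label{eq:polar}
\sX=x^{(p)}(\xi),\qquad
\sY\,d\sX=y^{(p)}(\xi)\,dx^{(p)}(\xi)-\hbar^{p-1}\nu_a\frac{d\xi}\xi+\text{holomorphic},
\end{equation}
and there are no other poles. This pair is unique up to a M\"obius transformation. For every $Q\in k[[\hbar]][X,Y]$ with $Q(\sX,\sY)=0$ we have
\[
Q(\hat x^p,\hat y^p)\,\Psi\equiv0 .
\]
\end{theorem}

Thus the residues become $\nu_a^p-\hbar^{p-1}\nu_a$, and all other polar coefficients are raised to the power $p$. If all $\nu_a$ vanish, then $(\sX,\sY)=(x^{(p)},y^{(p)})$ and there is no quantum correction.

\begin{proof}
Let $f$ be as in Lemma~\ref{lem:f}. Suppose that $h\in k(z)[[\hbar]]$ has zero derivative, preserves all $V_b$, and has poles in $U$ only at the points $a$, of bounded order. We claim that $h$ is a rational function of $f$.

At a finite pole $a$, the series $f-f(a)$ is a unit times $(z-a)^p$. After multiplying $h$ by powers of these series, its only pole in $U$ is at infinity, say of order at most $pm$. The reduction of $h$ modulo $\hbar$ is regular at each $b$, since it preserves $k[[\zeta]]$. It is therefore a polynomial in $z^p$ of degree at most $m$. Subtract the same polynomial in $f$, divide by $\hbar$, and repeat. This proves the claim.

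As in Lemma~\ref{lem:f}, the operator $\nabla^p$ is multiplication by a function with zero derivative. The claim gives
\[
x^p=\sX(f),\qquad\nabla^p=\sY(f),
\]
and the last assertion of the theorem follows from \eqref{eq:ratio}.

To check \eqref{eq:polar}, write $\nabla=\hbar\partial_x+\eta/dx$, where
\[
\eta=y\,dx+\hbar\theta\,dz-\tfrac\hbar2\,d\log x'=\sum_j\eta_j\zeta^{j-1}d\zeta .
\]
The function $\xi=\zeta^p$ is a local coordinate on the $f$-line. Jacobson's formula and the $p$-linearity of the $p$-curvature \cite{Katz} give
\begin{equation}\label{eq:Jacobson}
\sY\,\frac{d\sX}{d\xi}=\Big(\hbar\partial_\zeta+\frac\eta{d\zeta}\Big)^p=\sum_j\big(\eta_j^p-\hbar^{p-1}\eta_{pj}\big)\xi^{j-1}.
\end{equation}
The right-hand side is additive in $\eta$. It vanishes on $\hbar\,d\log x'$, which can be removed by a conjugation, and hence on half of this form. The regular form $\theta\,dz$ contributes a holomorphic term. The contribution of $y\,dx$ is \eqref{eq:polar}, by the bound on the order of the pole.

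For uniqueness, let two such pairs agree modulo $\hbar^m$, and let $(\delta\sX,\delta\sY)$ be their difference at order $\hbar^m$. By \eqref{eq:polar} the form $\delta\sY\,dx^{(p)}-\delta\sX\,dy^{(p)}$ is holomorphic at the poles. It is holomorphic elsewhere too, so it vanishes. The vector field $\delta\sX/dx^{(p)}=\delta\sY/dy^{(p)}$ is regular at the poles by \eqref{eq:polar}, and at all other points because $dx$ and $dy$ have no common zero. A M\"obius transformation removes it.
\end{proof}

\begin{remark}
The $p$-curvature singles out the quantization given by TR in the following sense. Allow $\theta\,dz=\sum_j\theta_j\zeta^{j-1}d\zeta$ to have poles of bounded order in $U$. This amounts to giving $\hbar$-corrections to the polar parts of $y\,dx$. If $\nabla^p$ is unchanged, then \eqref{eq:Jacobson} gives $\theta_j^p=\theta_{pj}$ for $j\leq0$. Hence $\theta_j=0$ for $j<0$ and $\theta_0\in\mathbb{F}_p$. The only remaining freedom is a shift of the residues by integer multiples of $\hbar$.
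\end{remark}

\begin{remark}
In the duality formulas of \cite{HS} the base point enters through operators such as $\hat y-\frac\hbar{\hat x-\hat x_0}$. This operator is conjugate to $\hat y$, so its $p$-th power is $\hat y^p$ modulo $p$. This agrees with the absence of the base point from $Q$.
\end{remark}

\subsection{Algebraicity of the genus expansion}

We return to arbitrary $N$. We encode the quantization by two matrices with finitely many coefficients.

Let $\phi^0=(1,z,\dots,z^{d-1})/x_2$. The map $v\mapsto\phi^0v$ identifies $\Lambda(x)^d$ with $\Lambda(z)$. Let $L^0$ and $Z^0$ be the matrices of multiplication by $y$ and by $z^P$. Let $C\subset\PP^1(k)$ be a finite set containing $\infty$ and the values of $x$ at the ramification points and at the poles of $y$. Outside $C$ the map $x$ is unramified, so $Z^0$ has distinct eigenvalues modulo $\fm$.

For $c\in C$ let $t$ be a local coordinate on the $x$-line, and put
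\begin{equation}\label{eq:Ec}
E_c=\bigoplus_{x(a)=c}\cH_a[[\hbar]],
\end{equation}
where $\cH_a$ is the completed stalk of the sheaf of half-differentials. Polynomials of degree less than $d$ restrict isomorphically to each fibre of $x$. Hence the entries of $\phi^0$, divided by $x$ if $c=\infty$, form a basis of $E_c$ over $\Lambda[[t,\hbar]]$. In this way matrices over $\Lambda(x)$ act on $E_c[1/t]$.

\begin{definition}\label{def:Lax}
A \emph{Lax system} consists of automorphisms $G_c$ of the modules $E_c$, $c\in C$, and matrices $L,Z$ over $\Lambda(x)[[\hbar]]$ with poles only in $C$, of bounded order. They are subject to the following conditions.
\begin{enumerate}
\item[(L1)] $L\equiv L^0$, $Z\equiv Z^0$ and $G_c\equiv1$ modulo $\hbar$.
\item[(L2)] The operator $D=\hbar\partial_x+L$ commutes with $Z$.
\item[(L3)] The operators $G_cDG_c^{-1}$ and $G_cZG_c^{-1}$ are block diagonal with respect to \eqref{eq:Ec}. On the summand of a point $a\in U$, the first is $\nabla_{\theta_a}$ with $\theta_a\,dz$ regular at $a$, and the second is multiplication by a function. On the summand of a ramification point $b$, the first preserves $\cH_b[[\hbar]]$.
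\end{enumerate}
We denote by $M(z)$ the eigenprojector of $Z(x(z))$ for the eigenvalue congruent to $z^P$.
\end{definition}

\begin{proposition}\label{prop:Lax}
A Lax system exists. For every Lax system we have, modulo $\fm^N$,
\begin{equation}\label{eq:traces}
\begin{aligned}
\hbar W_1&=x'\,\big(\tr(ML)-y\big),\\
W_n&=(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\tr\big(M(z_1)M(z_{\sigma(1)})\cdots M(z_{\sigma^{n-1}(1)})\big)\prod_{i=1}^n\frac{x'(z_i)}{x(z_i)-x(z_{\sigma(i)})},
\end{aligned}
\end{equation}
where $n\geq2$.
\end{proposition}

\begin{proof}
\emph{Existence.} By \eqref{eq:PF} there is a row vector $\phi\in\phi^0+\hbar\,\cH[[\hbar]]^d$ whose entries lie in all $V_b$. Since $\phi\equiv\phi^0$, its entries form a basis of the half-differentials over the complement of $C$. At $c\in C$ they form, after division by $x$ if $c=\infty$, a basis of the module obtained from \eqref{eq:Ec} by replacing each $\cH_b[[\hbar]]$ by $V_b$.

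Define $L$ and $Z$ by $\nabla\phi=\phi L$ and $f\phi=\phi Z$, with $f$ from Lemma~\ref{lem:f}. Both $\nabla$ and $f$ preserve every $V_b$, and in $U$ they have poles only over $C$, of bounded order. So $L$ and $Z$ have the required poles. Condition (L2) holds because $f'=0$. Let $G_c$ send $\phi^0v$ to $\phi v$, followed by the identifications $V_b\cong\cH_b[[\hbar]]$, $v_j\mapsto\zeta^j$. Then (L1) and (L3) hold.

\emph{From a Lax system to a quantization.} Now take any Lax system. Fix a ramification point $b_0$, and let $e$ be the constant vector with $\phi^0e=(z-b_0)^{d-1}/x_2$. This is a section of $\cO_{\PP^1}(d-1)$ without zeros in $U$. By Hensel's lemma there are a unique row vector $\phi\equiv\phi^0$ and a unique $f\equiv z^P$ over $\Lambda(z)[[\hbar]]$ such that
\[
\phi Z=f\phi,\qquad\phi e=\phi^0e .
\]
They are regular at all points not lying over $C$.

Put $\psi=\phi L-\nabla_0\phi$. By (L2) we have $\psi(Z-f)=-\hbar(\partial_xf)\phi$. Multiplying on the right by $M$ gives $f'=0$. So $\psi$ is an eigenvector and is proportional to $\phi$. It vanishes modulo $\hbar$, so $\phi L=\nabla_\theta\phi$ for some $\theta$. This $\theta$ is regular at the points not lying over $C$.

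Let $a\in U$ lie over $c\in C$. By (L3), the functional that sends $v$ to the $a$-component of $G_c(\phi^0v)$ is an eigenvector of $Z$ congruent to $\phi^0$. Hence $\phi$ is $g$ times this functional. Evaluating on $e$ shows that $g$ is a unit at $a$. Thus $\phi$ is regular at $a$, after division by $x$ if $c=\infty$, and so is $\theta\,dz=\theta_a\,dz-dg/g$.

Let $b$ be a ramification point over $c$, and let $V_b$ be the span of the entries of $\phi$ over $\Lambda[[t,\hbar]]$. Over $\Lambda((\zeta))[[\hbar]]$ the eigenvalue $f$ is simple and belongs to the $b$-block. So $\phi G_c^{-1}$ vanishes on the other summands of $E_c$, and $V_b$ is the image of $\cH_b[[\hbar]]$ under $\phi G_c^{-1}$. It has a basis congruent to $(\zeta^j)$ by (L1), and it is stable under $\nabla_\theta$ by (L3). We have obtained a quantization.

\emph{The correlators.} Write $M(w)=\phi^*(w)\phi(w)/x'(w)$ with a column vector $\phi^*$. The product $\phi(z)\phi^*(w)$ equals $x'(w)$ at $z=w$. It vanishes at the other points of the fibre of $w$, where $\phi(z)$ belongs to a different eigenvalue. Hence
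\[
\frac{\phi(z)\phi^*(w)}{x(z)-x(w)}
\]
is regular in $U$ except for a simple pole of residue $1$ at $z=w$, and it lies in every $V_b$. By \eqref{eq:PF} it is the kernel of the quantization. Substituting it into \eqref{eq:det} gives the second formula in \eqref{eq:traces}. Expanding it at $z=w$ and using $\nabla_\theta\phi=\phi L$ gives the first. By Corollary~\ref{cor:integral}, these correlators are the $W_n$.
\end{proof}

\begin{theorem}\label{thm:algebraic}
For every spectral curve with good reduction and all $n,N\geq1$, the series $W_n$ is algebraic modulo $\fm^N$.
\end{theorem}

\begin{proof}
Fix a Lax system and a bound for the orders of its poles. We regard Definition~\ref{def:Lax} as a system of equations, and write (L3) as
\[
G_cD=D_cG_c,\qquad G_cZ=Z_cG_c,
\]
where $D_c$ and $Z_c$ have the prescribed block form. There are two kinds of unknowns. The finitely many partial fraction coefficients of $(L-L^0)/\hbar$ and $(Z-Z^0)/\hbar$ lie in $\Lambda[[\hbar]]$. The entries of $(G_c-1)/\hbar$ and the parameters of $D_c$ and $Z_c$, after clearing a fixed power of $t$ in $Z_c$, lie in $\Lambda[[t,\hbar]]$.

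The decomposition \eqref{eq:Ec} is defined over the henselian ring $\Lambda\langle t\rangle$. After clearing denominators, the equations are therefore polynomial in the unknowns and in $\partial_tG_c$, with coefficients in $\Lambda\langle t\rangle[\hbar]$.

The derivative can be eliminated. Put $T=t^P$. The rings $\Lambda\langle t\rangle$ and $\Lambda[[t]]$ are free over $\Lambda\langle T\rangle$ and $\Lambda[[T]]$ with basis $1,t,\dots,t^{P-1}$, and $\partial_t$ is linear over these subrings. Expanding in this basis gives a finite polynomial system over $\Lambda\langle T\rangle[\hbar]$.

Apply Theorem~\ref{thm:nested} with $A_0=\Lambda\langle\hbar\rangle$. It produces a Lax system in which the coefficients of $L$ and $Z$ lie in $\Lambda\langle\hbar\rangle$ and the entries of $G_c$ lie in $\Lambda\langle t,\hbar\rangle$. For this system the simple eigenvalue $f$ and the entries of its projector $M$ lie in $\Lambda(z)\langle\hbar\rangle$. The theorem follows from \eqref{eq:traces}.
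\end{proof}

\begin{corollary}\label{cor:automatic}
Let $\fo$ be finite over $\mathbb{Z}_p$. Expand the stable differentials $\omega_{g,n}$ at an $\fo$-point of $U^n$, in local coordinates $\zeta_i\in\fo(z_i)$. Modulo $\fm^N$, the coefficient of $\prod_i\zeta_i^{j_i}d\zeta_i$ is a $p$-automatic function of $(g,j_1,\dots,j_n)$.
\end{corollary}

\begin{proof}
Include the $x$-values of the chosen points in $C$, and use the Lax system just constructed. Near such a point $M=G_c^{-1}M^0G_c$ by (L3), where $M^0$ is the eigenprojector of $Z^0$. By \eqref{eq:traces}, the stable part of $W_n$ lies in $\Lambda\langle\zeta_1,\dots,\zeta_n,\hbar\rangle$ after multiplication by a non-zero-divisor of this ring. Since it is a power series, it lies in this ring by faithful flatness of the completion. It is thus the reduction of an algebraic power series over $\fo$. The reductions of algebraic power series over $\mathbb{Z}_p$ modulo powers of $p$ are automatic \cite{DL}. Apply this to the coordinates in a basis of $\fo$ over $\mathbb{Z}_p$.
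\end{proof}

\subsection{Exact curves}

\begin{theorem}\label{thm:exact}
Let the curve be exact. Then $K\in\fo(z,w)[[\hbar]]$. For every $N$ there is a polynomial $\tau\in1+\hbar\,\fo[\hbar]$ such that $\tau K$ and all $\tau^nW_n$ are polynomials in $\hbar$ modulo $\fm^N$. In particular, if $k$ is finite, then for each $n$ the sequence $g\mapsto\omega_{g,n}$ is eventually periodic modulo $\fm^N$.
\end{theorem}

\begin{proof}
Use the quantization over $\fo$ of Lemma~\ref{lem:Fourier}, whose kernel is $K$. Let $G_b$ be the $\fo((t))[[\hbar]]$-linear map that sends $\zeta^j$ to $\cF\zeta^j$ for $j<r$. Since $\theta=0$, equation \eqref{eq:trace} shows that $\det G_b$ is regular at $t=0$. So the adjugate matrix $G_b^\sharp$ maps $V_b$ into $\fo[[\zeta,\hbar]]$.

Now reduce modulo $\fm^N$. The numbers $(2j-1)!!$ vanish for large $j$, so $G_b$ and $G_b^\sharp$ become polynomials in $\hbar$. In particular $V_b\subset\zeta^{-m}\Lambda[[\zeta,\hbar]]$ for some $m$, and
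\[
K=\frac1{z-w}+\sum_b\sum_{j=1}^m\frac{\kappa_{b,j}(w,\hbar)}{(z-b)^j}.
\]
For each $b$, the coefficients of $\zeta^{-1},\dots,\zeta^{-m}$ in $G_b^\sharp K$ vanish.This is a square linear system for the $\kappa_{b,j}$. Its right-hand side is polynomial in $\hbar$. Its matrix has entries in $\Lambda[\hbar]$ and is the identity at $\hbar=0$. Let $\tau$ be a lift of its determinant. By Cramer's rule $\tau K$ is a polynomial in $\hbar$, and then so are the $\tau^nW_n$. Over a finite ring, the coefficients of the series $\tau^{-n}$ are eventually periodic.
\end{proof}

\section{Curves in \texorpdfstring{$(\mathbb{C}^*)^2$}{the torus} at roots of unity}\label{sec:roots}

Now let $x=\log X$ and $y=\log Y$ with $X,Y$ rational. The ramification points are the zeros of $dX/X$. We call the zeros and poles $a$ of $X$ \emph{punctures}, and we assume that $Y$ has no other zeros or poles. This holds for a generic framing. There are then no Log-TR-vital points, so Log-TR agrees with the recursion of Section~\ref{sec:background}. Let $\alpha_a$ and $\beta_a$ be the orders of $X$ and $Y$ at $a$, and put
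\[
\mu_a=(Y^{\alpha_a}/X^{\beta_a})(a).
\]

In this section good reduction means the following. The pair $(X,Y)$ satisfies Definition~\ref{def:good}, and $\fm=p\fo$. The punctures are defined over $F$ and are distinct modulo $\fm$. The orders $\alpha_a$ are prime to $p$, and $Y$ is a unit away from the punctures. Over a number field this again excludes only finitely many primes. We put
\[
q=e^\hbar,\qquad\epsilon=q-1,\qquad\hat X=e^{\hat x},\qquad\hat Y=e^{\hat y}.
\]

\begin{theorem}\label{thm:roots}
As power series in $\epsilon$, the $W_n$ with $n\geq2$ have coefficients in $\fo(z_1,\dots,z_n)$, and the ratios $\Psi^{-1}\hat Y^j\Psi$ have coefficients in $\fo(z,w)$. Hence they converge $p$-adically when $q$ is a primitive root of unity of order $P=p^N$. At such a value of $q$:
\begin{enumerate}
\item[(a)] the sum of $W_n$, $n\geq2$, is algebraic over $F(z_1,\dots,z_n)$;
\item[(b)] there is a rational curve $(\sX,\sY)$, congruent to $(X^{(P)},Y^{(P)})$ modulo $\epsilon$, with the same orders $\alpha_a,\beta_a$ and with boundary values $\mu_a^P$, such that $Q(\hat X^P,\hat Y^P)\Psi=0$ whenever $Q(\sX,\sY)=0$.
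\end{enumerate}
\end{theorem}

The field $F$ is not assumed to be complete. For a curve over a number field, part (a) says that these $p$-adic sums are algebraic functions over that number field.

\begin{proof}
We work over a ring $A$, which is $\fo[[\epsilon]]$, $F[[\epsilon]]$, or the completion of $\fo[q]$ for the given root of unity. In each case $\epsilon$ is not a zero divisor and $A$ is $\epsilon$-adically complete. This is all that the inductions on the order in $\hbar$ used above require. All modules are completed $\epsilon$-adically.

\emph{Quantizations.} Let $\gamma\equiv1$ be the automorphism of $\cO$ with $\gamma X=qX$. Over $F$ it is $e^{\hbar\partial_x}$, and $\partial_x$ is a vector field that is regular on $U$ and vanishes at the punctures. It is defined over $\fo[[\epsilon]]$ by Hensel's lemma, since $dX\neq0$ modulo $\fm$. Let $\gamma^*$ be its action on half-differentials. In Definition~\ref{def:quantization} we put $t=X-X(b)$ and replace $\nabla_\theta$ by
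\[
\nabla=Yu\,\gamma^*,\qquad u\in1+\epsilon\,\cO,\qquad u(a)=q^{\beta_a/2\alpha_a}\ \text{ at each puncture}.
\]
A gauge transformation replaces $u$ by $ug/\gamma g$. Property \eqref{eq:PF}, the kernel and the correlators with $n\geq2$ are as before.

Over $F[[\epsilon]]$ the lattices of Lemma~\ref{lem:Fourier} are stable under $X$ and under
\[
e^{\nabla_0}=Y\exp\Big(\frac\hbar2\,\partial_xy+\frac{\hbar^2}6\,\partial_x^2y+\cdots\Big)\gamma^* .
\]
At a puncture $\partial_xy=\beta_a/\alpha_a$, and the higher derivatives vanish. So these lattices form a quantization, and its kernel is $K$.

As in Proposition~\ref{prop:unique}, normalize a quantization by $1\in V_b$, and add $\epsilon^m\delta$ to $u$. The same computation shows that stability of $V_b$ prescribes exactly the principal part of $\delta\,dX/X$ at $b$. This form has simple poles at the punctures, with residues $\alpha_a\delta(a)$. Hence, if the condition on $u(a)$ is dropped at one puncture, there is a unique normalized solution over each $A$. Over $F[[\epsilon]]$ it is gauge equivalent to the quantization just described, so it satisfies the dropped condition. It then does so over $\fo[[\epsilon]]$, and over the third ring by base change. Thus Proposition~\ref{prop:unique} holds over each $A$, and the integrality statements follow as in Corollary~\ref{cor:integral}.

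\emph{The commuting function.} From now on $q$ is the root of unity. Then $A$ is a discrete valuation ring with $A/\epsilon=k$, and $\gamma^P=1$. The norm $\Nm h=\prod_{j<P}\gamma^jh$ is invariant under $\gamma$ and congruent to $h^P$.

At a ramification point, $A((\zeta))$ is free over $A((\Nm\zeta))$ with basis $1,X,\dots,X^{P-1}$, as one checks modulo $\epsilon$ using $dX\neq0$. These are eigenvectors of $\gamma$ with distinct eigenvalues. So the invariants are exactly $A((\Nm\zeta))$, and their reductions lie in $k((\zeta^P))$.

The operator $\nabla^P$ is multiplication by $\Nm(Yu)$. Power series in $\nabla^P-Y(b)^P$ are therefore invariant functions that preserve $V_b$, and they reduce to all of $k[[\zeta^P]]$. Polynomials in $\Nm(1/(z-b))$ lift all principal parts in $k((\zeta^P))$ to invariant elements of $\cO$. The last paragraph of the proof of Lemma~\ref{lem:f}, started at $\Nm z$, now gives an invariant function $f\equiv z^P$ that preserves all $V_b$. Its only pole in $U$ is at infinity and has order $P$.

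\emph{Part (b).} Near a puncture choose a coordinate $\zeta$ in which $X$ is a monomial. The invariants there are the series in $\zeta^P$. So the first part of the proof of Theorem~\ref{thm:curvature} applies to $X^{\pm P}$ and $\nabla^{\pm P}$. It gives $X^P=\sX(f)$ and $\nabla^P=\sY(f)$, with zeros and poles only at the points $f(a)$, of orders $\alpha_a$ and $\beta_a$. Since $\Nm X=X^P$,
\[
\sY^{\alpha_a}/\sX^{\beta_a}=\Nm\big((Yu)^{\alpha_a}/X^{\beta_a}\big).
\]
The value of this function at $a$ is $(q^{\beta_a/2}\mu_a)^P=\mu_a^P$.

\emph{Part (a).} Define Lax systems using the map $X$, with $0\in C$. The matrices $L$ and $Z$ are now Laurent polynomials in $X$, and $(Dv)(X)=L(X)v(qX)$. In (L3) replace $\nabla_{\theta_a}$ by $Yu_a\gamma^*$, where $u_a\equiv1$ is regular at $a$ and has the prescribed value if $a$ is a puncture.

The proof of Proposition~\ref{prop:Lax} for $n\geq2$ changes in one place. By (L2), the vector $(\gamma^*)^{-1}(\phi L)$ is an eigenvector of $Z$ with eigenvalue $\gamma^{-1}f\equiv z^P$. It is therefore proportional to $\phi$, which gives $\phi L=Yu\,\gamma^*\phi$ with $u\equiv1$. At a point $a\in U$ over $C$ we get $u=u_ag/\gamma g$, so $u$ has the prescribed values at the punctures. The second formula in \eqref{eq:traces} follows, with $X$ in place of $x$.

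Finally, $\gamma$ is linear over $T=X^P-\tilde c^{\,P}$, where $\tilde c\in\fo$ lifts $c$, and over $T=X^{-P}$ at infinity. The module $E_c$ is free of finite rank over $A[[T]]$. As in the proof of Theorem~\ref{thm:algebraic}, Lax systems are thus the solutions of a finite polynomial system over $A_0\langle T\rangle$, where $A_0$ is the henselization of $\fo[q]$. By Theorem~\ref{thm:nested} there is one in which $Z$ has coefficients in $A_0$. These coefficients are algebraic over $F$. So $M(z)$ is algebraic over $F(z)$, and (a) follows.
\end{proof}

\section{List of examples}\label{sec:examples}

\subsection{CEO-TR-like examples}

\subsubsection{The first Painlev\'e equation}

The nodal cubic
\[
x=z^2-2,\qquad y=2z(z^2-3),\qquad\int y\,dx=\tfrac45z^5-4z^3,
\]
has good reduction for $p\geq5$ and is exact for $p\geq7$. By \cite{IS}, its free energies give the formal tau function of $\hbar^2\ddot u=6u^2+s$ at $s=-6$. The variational formula of \cite{EO} then identifies, up to sign, the coefficient of $z_1^{-2}z_2^{-2}dz_1dz_2$ in $\omega_{g,2}$ with the coefficient of $\hbar^{2g}$ in the formal solution $u$. The latter is $-2a_g/3456^g$, where $a_1=1$ and
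\[
a_g=2(5g-4)(5g-6)\,a_{g-1}+\sum_{j=1}^{g-1}a_ja_{g-j}.
\]
By Theorem~\ref{thm:exact}, the sequence $1,49,9800,4412401,\dots$ is eventually periodic modulo every integer prime to $30$. By Corollary~\ref{cor:automatic}, it is $5$-automatic modulo every power of $5$.

The first two periodic cases can be checked by induction from the recursion:
\[
a_g\equiv0\pmod 7\quad(g\geq2),\qquad a_g\equiv(5-g)\,3^g\pmod{11}\quad(g\geq1).
\]
For $p\geq7$, Theorem~\ref{thm:curvature} gives the quantum curve
\[
\big(\hat y^{2p}-4(\hat x^p-1)^2(\hat x^p+2)\big)\Psi\equiv0 ,
\]
from which the Painlev\'e transcendent has disappeared.

\subsubsection{Maps and one-cut matrix models}

The curve $x=z+1/z$, $y=1/z$ has good reduction at every odd prime. The expansion of $\omega_{g,n}$ at infinity in the coordinate $1/x$ counts maps of genus $g$ with $n$ labelled rooted faces of given degrees. By Corollary~\ref{cor:automatic}, these numbers are $p$-automatic modulo $p^N$, jointly in the genus and the degrees. The residues are $\pm1$, and
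\[
\big(\hat y^{2p}-\hat x^p\hat y^p+1-\hbar^{p-1}\big)\Psi\equiv0 .
\]

More generally, consider a one-cut Hermitian matrix model with polynomial potential $V$ and 't~Hooft parameter $\nu$, at a prime $p>\deg V$ of good reduction. Its quantum curve modulo $p$ is the planar curve of the model with potential $V^{(p)}$ and parameter $\nu^p-\hbar^{p-1}\nu$, evaluated at $(\hat x^p,\hat y^p)$.

\subsection{BE-TR-like examples}

Let $x$ and $y$ be polynomials with no common critical point. This includes the $r$-spin curve $x=z^r$, $y=z$, and its deformations. At a prime $p>\deg x+\deg y$ of good reduction the curve is exact. So every $W_n$ is rational in $\hbar$ modulo $p^N$. If the coefficients lie in $\mathbb{Z}_p$, the quantum curve modulo $p$ is the classical equation evaluated at $(\hat x^p,\hat y^p)$.

\subsection{Log-TR-like example}

The mirror curve $X+Y+(XY)^{-1}=3$ of local $\PP^2$ at the conifold point is parametrized by
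\[
X=-\frac{z^2}{1-z},\qquad Y=-\frac{(1-z)^2}z .
\]
The only ramification point is $z=2$, and the reduction is good for $p\geq5$. The orders $(\alpha_a,\beta_a)$ at $0,1,\infty$ are $(2,-1)$, $(-1,2)$, $(-1,-1)$, and all $\mu_a$ equal $-1$.

The curve of Theorem~\ref{thm:roots}(b) has the same boundary values. Hence $\sX+\sY+(\sX\sY)^{-1}$ has no poles and is a constant $c\equiv3$. Since the curve is rational, $c^3=27$, and so $c=3$. At every primitive root of unity of order $P=p^N$ with $p\geq5$, we obtain
\[
\big(\hat X^P+\hat Y^P+\hat X^{-P}\hat Y^{-P}-3\big)\Psi=0 ,
\]
and the genus expansions $W_n$ with $n\geq2$ sum to algebraic functions over $\mathbb{Q}$.

\end{document}
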